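\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{A direct bijection for Andrews--Gordon and Bressoud type identities of every modulus}
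\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Sang and Shi proved that anti-lecture hall compositions with first entry at most $t-2$ are equinumerous with overpartitions whose non-overlined parts are not congruent to $0,\pm1$ modulo $t$. This is a form of the Andrews--Gordon identities for odd $t$ and of Bressoud's identities for even $t$. We prove it for every $t\geq3$ by an explicit bijection which uses no signed sets and no auxiliary objects, and which runs in polynomial time. Its core is an extension of Glaisher's map to multisets of chords of a $t$-gon, weighted by crossings. As a consequence, we obtain a bijective proof of Lepowsky's product formula for the vacuum modules of $A_1^{(1)}$ at all levels, and of the corresponding identities of Dousse, Hardiman and Konan.
\end{abstract}

\maketitle

\section{Introduction}

A partition is a finite non-increasing sequence of positive integers, called parts, and its weight is the sum of its parts. The second Rogers--Ramanujan identity is the case $t=5$ of the following theorem, due to Gordon~\cite{Go} for odd $t$ and to Bressoud~\cite{Br} for even $t$.

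\begin{Theorem}[Gordon's and Bressoud's identities, first residue]\label{th:GB}
Let $r\geq2$ and $t\in\{2r,2r+1\}$. Let $\cR_t$ be the set of partitions $\lambda$ with no part $1$ such that $\lambda_j-\lambda_{j+r-1}\geq2$ for all $j$. If $t=2r$, require also that $\lambda_j+\cdots+\lambda_{j+r-2}$ is even whenever $\lambda_j-\lambda_{j+r-2}\leq1$. Let $\cE_t$ be the set of partitions with no part congruent to $0,\pm1$ modulo $t$. Then $\cR_t$ and $\cE_t$ have equally many elements of each weight.
\end{Theorem}

Explaining identities of this kind by a direct bijection is an old problem, see the survey~\cite{Pak}. The bijections of Garsia and Milne~\cite{GM} and of Bressoud and Zeilberger~\cite{BZ} use the involution principle, and move through signed sets much larger than the sets being compared. Corteel~\cite{Co} avoided signs for the Rogers--Ramanujan identities by adjoining an arbitrary partition to both sides. Warnaar~\cite{W} and Dousse, Jouhet and Konan~\cite{DJK} matched the difference conditions with the Andrews--Gordon and Bressoud multisums by particle motion. That method does not reach the product side, a problem recalled as open in~\cite{DJ}.

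\medskip

In the representation theory of $A_1^{(1)}$, the generating function of $\cE_t$ appears multiplied by that of the set $\cD$ of partitions into distinct parts, as Lepowsky and Milne~\cite{LM} observed. Write $(a_1,\dots,a_k;q)_\infty=\prod_{i=1}^k\prod_{j\geq0}(1-a_iq^j)$. Lepowsky's formula says that the principally specialized character of the vacuum module $L((t-2)\Lambda_0)$ is
\begin{equation}\label{eq:product}
\frac{(-q;q)_\infty}{(q;q)_\infty}\,(q,q^{t-1},q^t;q^t)_\infty .
\end{equation}
This is the generating function of $\cO_t:=\cD\times\cE_t$, the set of overpartitions whose non-overlined parts are not congruent to $0,\pm1$ modulo $t$. The product \eqref{eq:product} has a particularly simple sum side, found in~\cite{CSS}.

\begin{Theorem}[Chen--Sang--Shi identities]\label{th:CSS}
Let $t\geq3$. Let $\cA_t$ be the set of anti-lecture hall compositions with first entry at most $t-2$, that is, of finitely supported integer sequences such that
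\[
t-2\geq\frac{\lambda_1}{1}\geq\frac{\lambda_2}{2}\geq\frac{\lambda_3}{3}\geq\cdots\geq0,
\]
weighted by $\lambda_1+\lambda_2+\cdots$. Then $\cA_t$ and $\cO_t$ have equally many elements of each weight.
\end{Theorem}

The proofs in~\cite{CSS} and~\cite{CLS} obtain the product from $q$-series identities of Andrews. Our main result is a direct proof, for all moduli at once.

\begin{Theorem}[Bijection]\label{th:main}
For every $t\geq3$, there is an explicit weight-preserving bijection between $\cA_t$ and $\cO_t$. On objects of weight $n$, this bijection and its inverse are computed in time polynomial in $n+t$.
\end{Theorem}

The construction assumes no identity of Rogers--Ramanujan type, uses no signs, and adjoins nothing to the two sides. It passes through two further sets. For $t\geq1$, consider the strip
\[
\Pi_t:=\{(c,d)\in\mathbb{Z}^2: 0\leq c<d<c+t\},
\]
ordered coordinatewise. The point $(c,d)$ has weight $c+d-1$. We call the points $(m,m+1)$ \emph{short}.

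\begin{Definition}\label{def:S}
Let $t\geq3$, and label the vertices of a convex $t$-gon cyclically by $\mathbb{Z}/t\mathbb{Z}$. The chord of a point $(c,d)$ joins the vertices $c$ and $d$. Two chords cross if they meet and have no common endpoint. A configuration is a finite multiset $x$ of points of $\Pi_t$, and its weight is
\[
|x|:=\sum_{(c,d)\in x}(c+d-1)+t\cdot\#\{\text{unordered pairs of elements of $x$ whose chords cross}\}.
\]
Let $\cS_t$ be the set of configurations with no short point.
\end{Definition}

\begin{Definition}\label{def:K}
Let $\cK_t(s)$ be the set of sequences $(a_1,b_1),\dots,(a_s,b_s)$ of points of $\Pi_t$ which increase strictly in both coordinates and satisfy $b_j-a_j\geq3$. Their weight is $\sum_j(a_j+b_j-1)$. Let $\cK_t:=\bigsqcup_{s\geq0}\cK_t(s)$.
\end{Definition}

We will see that $\cS_t$ is a description of the product side, and $\cD\times\cK_t$ a description of the sum side. The heart of the paper is the passage from one to the other.

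\begin{Theorem}[Glaisher's map on a polygon]\label{th:core}
For every $t\geq3$, there is an explicit weight-preserving bijection $\Phi:\cS_t\to\cD\times\cK_t$.
\end{Theorem}

Our first corollary concerns the identities of Dousse, Hardiman and Konan~\cite{DHK}. Let $\cH_\ell$ be their set of grounded partitions of level $\ell$ with ground $0$. Its elements are the finite non-decreasing sequences of integers coloured by $\{0,\dots,\ell\}$ which begin with exactly one part $0$ of colour $0$, and in which consecutive parts of colours $i$ and $i'$ differ by exactly $|i-i'|$. The generating function of $\cH_\ell$ is \eqref{eq:product} with $t=\ell+2$. Dombos and Dousse~\cite{DD} gave bijective proofs at levels $1$ and $2$.

\begin{Corollary}[Vacuum modules at all levels]\label{coro:crystal}
For every $\ell\geq1$, there are explicit weight-preserving bijections between the crystal $B(\ell\Lambda_0)$ of type $A_1^{(1)}$ with its principal grading, the set $\cH_\ell$, and the set $\cO_{\ell+2}$.
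\end{Corollary}

The second corollary continues the bijection of~\cite{DJK} to the product side.

\begin{Corollary}[Gordon's and Bressoud's partitions]\label{coro:GB}
For every $t\geq4$, there are explicit weight-preserving bijections between $\cA_t$, $\cD\times\cR_t$ and $\cD\times\cE_t$. In particular Theorem~\ref{th:GB} holds.
\end{Corollary}

Two limits should be stated. The bijection of Corollary~\ref{coro:GB} changes the component in $\cD$, so we do not obtain a direct bijection between $\cR_t$ and $\cE_t$. Also, we treat only the residues $\pm1$. This is the whole of Theorem~\ref{th:CSS}, but only one highest weight at each level.

The crossing statistic in Definition~\ref{def:S} comes from the work of Ismail, Stanton and Viennot~\cite{ISV} on integrals of $q$-Hermite polynomials. Garrett, Ismail and Stanton~\cite{GIS} related such integrals analytically to the Rogers--Ramanujan identities. The merging procedure in $\Phi$ is in the spirit of the algorithms of Glaisher and O'Hara~\cite{OH}.

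\medskip

The plan is the following. Section~\ref{sec:setup} describes the product and sum sides by $\cS_t$ and $\cD\times\cK_t$. Section~\ref{sec:core} constructs $\Phi$ and its inverse. Section~\ref{sec:cor} deduces Theorem~\ref{th:main} and the corollaries.

\section{The setup for the bijection}\label{sec:setup}

All sets are weighted, and weights add in a Cartesian product. In an infinite product, all but finitely many coordinates have weight $0$. We write $X\cong Y$ when we have an explicit weight-preserving bijection, and $q^kX$ for the set $X$ with all weights increased by $k$. Put $\N_k:=\{0,k,2k,\dots\}$, each element being its own weight.

For a finite multiset $\lambda$ of non-negative integers, $\#\lambda$ is its number of entries and $|\lambda|$ is their sum. The multiset $\lambda\pm1$ is obtained by adding $\pm1$ to every entry.

\subsection{The product side}

Fix $t\geq3$. The map $\rho(c,d):=(d,c+t)$ keeps the chord of a point and adds $t$ to its weight. Every point of $\Pi_t$ is uniquely of the form $\rho^j(c,d)$ with $0\leq c<d<t$ and $j\geq0$. In this subsection we name a chord by this pair $(c,d)$. Recording the exponents $j$, a configuration becomes a family of multisets $\lambda^e$ indexed by the chords, with weight
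\begin{equation}\label{eq:weight}
\sum_{e=(c,d)}\bigl((c+d-1)\,\#\lambda^e+t|\lambda^e|\bigr)+t\sum_{\{e,e'\}\text{ crossing}}\#\lambda^e\,\#\lambda^{e'}.
\end{equation}

For positive integers $u$ and $v$, we use three sets:
\begin{itemize}
\item $\cF(u)$ is the set of multisets $\lambda$, with weight $u\,\#\lambda+t|\lambda|$, so that $\cF(u)\cong\prod_{j\geq0}\N_{u+jt}$;
\item $\cX(u,v)$ is the set of pairs $(\lambda,\mu)\in\cF(u)\times\cF(v)$, with the additional weight $t\,\#\lambda\,\#\mu$;
\item $\cL(u,v)$ is the set of elements of $\N_u\times\N_v$ with at least one coordinate equal to $0$.
\end{itemize}
Splitting each copy of $u+v$ into $u$ and $v$ gives
\begin{equation}\label{eq:split}
\cL(u,v)\times\N_{u+v}\cong\N_u\times\N_v.
\end{equation}
Part (2) of the next lemma is a form of the classical Durfee rectangle identity.

\begin{Lemma}\label{lem:X}
The following holds.
\begin{enumerate}
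\item $\cX(u,v)\times\N_{u+v}\cong\cX(u+t,v)\times\N_u$.
\item $\cX(u,v)\times\cF(u+v)\cong\cF(u)\times\cF(v)$, by a map $(\lambda,\mu,\nu)\mapsto(\lambda',\mu')$ such that $\#\lambda'=\#\lambda+\#\nu$ and $\#\mu'=\#\mu+\#\nu$.
\item $\cX(u,v)\times\N_{u+v+t}\cong\cX(u+t,v+t)\times\cL(u,v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write an element of the left side as $(\lambda,\mu,k)$, where $k$ is the number of copies of $u+v$. Consider the move
\[
(\lambda,\mu,k)\mapsto
\begin{cases}
(\lambda\setminus\{0\},\ \mu+1,\ k)&\text{if }0\in\lambda,\\
(\lambda-1,\ \mu\cup\{0\},\ k-1)&\text{if }0\notin\lambda\text{ and }k>0,
\end{cases}
\]
in which a single $0$ is removed or added. It lowers the weight by $u$, lowers $\#\lambda+k$ by $1$, and keeps $\#\mu+k$. Every triple is the result of exactly one move, which is of the second kind if and only if its middle entry contains $0$. Apply the move as often as possible, say $j$ times. We end with $(\lambda,\mu,0)$ where $0\notin\lambda$, and we return $(\lambda-1,\mu)\in\cX(u+t,v)$ and $ju\in\N_u$.

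(2) For $h=0,1,2,\dots$ in turn, apply (1) with $u+ht$ in place of $u$. Take for $k$ the multiplicity of $h$ in $\nu$, and put $j$ copies of $h$ in $\lambda'$. Once $u+ht$ exceeds the total weight, $\lambda$ and $\nu$ are used up, and $\mu'$ is the current value of $\mu$. Each round is a bijection, and the numbers of entries behave as stated.

(3) If $0\notin\mu$, then $(\lambda,\mu-1)$ is an arbitrary element of $\cX(u,v+t)$. By (1), this case gives $\cX(u+t,v+t)\times\N_u$. If $0\in\mu$, then $(\lambda+1,\mu\setminus\{0\})$ has weight $v$ less and has no $0$ in its first entry, so these pairs form a copy of $q^v\cX(u+t,v)$. By (1) with the two multisets exchanged, this case gives $\cX(u+t,v+t)\times q^v\N_v$. Finally $\N_u\sqcup q^v\N_v\cong\cL(u,v)$.
\end{proof}

\begin{Proposition}\label{prop:product}
For all $t\geq3$, we have $\cS_t\cong\cO_t$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} We eliminate the chords $(c,d)$ with $2\leq c$ and $c+2\leq d\leq t-1$, in order of non-increasing $d-c$. To eliminate $(c,d)$, apply Lemma~\ref{lem:X}~(2) to $(\lambda^{(0,c)},\lambda^{(1,d)},\lambda^{(c,d)})$, with $u=c-1$ and $v=d$. We claim that the weight remains given by \eqref{eq:weight}, taken over the remaining chords, provided that the crossing of $(0,c)$ and $(1,d)$ is no longer counted once $(c,d)$ is eliminated.

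Consider the moment just before $(c,d)$ is eliminated. Let $\chi(e,e')$ be $1$ if $e$ and $e'$ have a crossing which is still counted, and $0$ otherwise. Among the three chords involved, only $(0,c)$ and $(1,d)$ cross. So it suffices to show that every other remaining chord $e$ satisfies
\[
\chi(e,(c,d))=\chi(e,(0,c))+\chi(e,(1,d)).
\]
The chord $(0,1)$ crosses nothing, and there are three other cases.
\begin{itemize}
\item Let $e=(0,g)$ with $g\geq2$. It crosses $(1,d)$ when $g<d$, and this crossing has been dropped exactly when $g<c$. Both sides equal $1$ if $c<g<d$, and $0$ otherwise.
\item Let $e=(1,g)$. It crosses $(0,c)$ when $g>c$, and this crossing has been dropped exactly when $g>d$. The conclusion is the same.
\item Let $e=(g,h)$ with $g\geq2$. It crosses $(0,c)$ when $g<c<h$, and $(1,d)$ when $g<d<h$. As $e$ remains, we do not have $g\leq c<d\leq h$. So these two conditions read $g<c<h<d$ and $c<g<d<h$, which are the two ways of crossing $(c,d)$.
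\end{itemize}
This proves the claim. The sides of the polygon are never modified, and the chord of a short point is a side. Hence Step 1 restricts to $\cS_t$.

\emph{Step 2.} The only crossings left are those of $(0,c)$ and $(1,c+1)$, for $2\leq c\leq t-2$. The points which are not short have weights $2c+t,2c+3t,\dots$ on the side $(c,c+1)$, and $t-2,3t-2,\dots$ on the side $(0,t-1)$. Therefore
\[
\cS_t\cong\prod_{c=2}^{t-2}\Bigl(\cX(c-1,c+1)\times\prod_{j\geq0}\N_{2c+(2j+1)t}\Bigr)\times\prod_{s\equiv t,\,t\pm2\ (\mathrm{mod}\ 2t)}\N_s.
\]
Let $E$ be the set of positive integers not congruent to $0,\pm1$ modulo $t$. Applying Lemma~\ref{lem:X}~(3) for $j=0,1,2,\dots$ in each factor, we get
\begin{equation}\label{eq:L}
\cS_t\cong\prod_{m\in E}\cL(m-1,m+1)\times\prod_{s\equiv t,\,t\pm2\ (\mathrm{mod}\ 2t)}\N_s.
\end{equation}

\emph{Step 3.} If each $\cL(m-1,m+1)$ in \eqref{eq:L} were replaced by $\N_{m-1}\times\N_{m+1}$, the number of factors $\N_s$ would be
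\[
\kappa(s):=[s+1\in E]+[s-1\in E]+[s\equiv t,t\pm2\bmod 2t],
\]
where brackets denote indicators. For $y\geq0$ we have $[y\in E]=1-\sum_{\epsilon\in\{0,\pm1\}}[y\equiv\epsilon\bmod t]$. Hence
\[
\kappa(s)=1+[s\in E]-[s\equiv0,\pm2\bmod 2t]=[s\in E]+[s\text{ odd}]+[s/2\in E].
\]
Now treat the elements $m\in E$ in decreasing order. In weight $n$, only those with $m\leq n+1$ matter. When we reach $m$, all $\kappa(2m)\geq1$ factors $\N_{2m}$ are present, since they come from the last product in \eqref{eq:L} or from the indices $2m\pm1>m$. Use the first of them, in a fixed order, to turn $\cL(m-1,m+1)$ into $\N_{m-1}\times\N_{m+1}$ by \eqref{eq:split}.

At the end, $\N_s$ occurs $[s\in E]+[s\text{ odd}]$ times. So we have an element of $\cE_t$ and a partition into odd parts, and Glaisher's map sends the latter to $\cD$.
\end{proof}

\subsection{The sum side}

Let $t\geq3$. A \emph{path} is a walk in $\Pi_t$ with \emph{down} steps $(1,0)$ and \emph{right} steps $(0,1)$. A \emph{peak} of a path is a point $(a,b)$ with $b-a\geq3$ which the path enters by a right step and leaves by a down step.

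\begin{Lemma}\label{lem:paths}
For $v\leq v'$ in $\Pi_t$, there is a unique path without peaks from $v$ to $v'$. There is also a unique infinite path without peaks from $v$. Listing the peaks gives a bijection from the infinite paths which start at $(0,1)$ and have finitely many peaks onto $\cK_t$.
\end{Lemma}

\begin{proof}
Let $v'=(a',b')$, with $a'=\infty$ for an infinite path. At a point $(a,b)$ with $b-a\geq2$ and $a<a'$, a right step would produce a peak later, so the path must go down. At any other point it must go right. This rule stays in $\Pi_t$, reaches $v'$, and creates no peak.

The peaks of a path increase strictly in both coordinates. Conversely, given an element of $\cK_t$, join $(0,1)$ and its points in order by paths without peaks, and continue to infinity. By the rule, each given point is left by a down step. It is entered by a right step, for otherwise the last right step before it would end at a peak of the connecting path.
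\end{proof}

Let $\cP_N$ be the set of multisets of $N$ non-negative integers, weighted by their sum. For $t\geq1$, let $\cC_t(N)$ be the set of weakly increasing sequences of $N$ points of $\Pi_t$, weighted by the sum of the weights of the points. These are cylindric partitions with two rows, compare~\cite{FW}. For $t\geq3$, we have
\begin{equation}\label{eq:chains}
\cC_t(N)\cong\bigsqcup_{s\leq N}\cP_{N-s}\times\cK_t(s),\qquad \cK_t(s)\cong q^{s^2+s}\cC_{t-2}(s).
\end{equation}
For the first bijection, join $(0,1)$ and the $N$ points by paths without peaks, and continue to infinity. All peaks of the resulting path are among the $N$ points. Remove one copy of each peak and record the weights of the other points. This is reversible by Lemma~\ref{lem:paths}, because the path has exactly one point of each weight. The second bijection is $(a_j,b_j)\mapsto(a_j-j+1,b_j-j-1)$.

Let $\cD_{s,N}$ be the set of subsets of $\{s+1,\dots,N\}$, weighted by their sum. Let $\cB_{N,s}$ be the set of partitions with at most $N-s$ parts, each at most $s$. We identify it with the words having $s$ ones and $N-s$ zeros, weighted by inversions. Zeilberger's Algorithm~Z (see~\cite{AB}) gives
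\begin{equation}\label{eq:Z}
\cP_N\times\cB_{N,s}\cong\cP_{N-s}\times\cP_s.
\end{equation}

\begin{Proposition}\label{prop:sum}
For all $t\geq3$, we have $\cA_t\cong\cD\times\cK_t$.
\end{Proposition}

\begin{proof}
For $t\geq1$, let $\cA_t(N)$ be the set of integer $N$-tuples with $t-2\geq\lambda_1/1\geq\cdots\geq\lambda_N/N\geq0$. The set $\cA_t(0)$ has one element. Following Corteel and Savage~\cite{CS}, let $e$ be the number of indices $j$ with $\lambda_j\geq j$. Then $(\lambda_j-j)_{j\leq e}$ belongs to $\cA_{t-1}(e)$. When $\lambda_j<j$, the condition $\lambda_{j+1}/(j+1)\leq\lambda_j/j$ is equivalent to $\lambda_{j+1}\leq\lambda_j$. So $(\lambda_j)_{j>e}$ is an arbitrary element of $\cB_{N,e}$, and
\[
\cA_t(N)\cong\bigsqcup_{e\leq N}q^{\binom{e+1}2}\cB_{N,e}\times\cA_{t-1}(e)\qquad(t\geq2).
\]
We apply this twice. Both $\cB_{N,e}\times\cB_{e,s}$ and $\cB_{N,s}\times\cB_{N-s,e-s}$ encode the words with $N-e$ zeros, $e-s$ ones and $s$ twos, weighted by inversions. Moreover $q^{\binom{e+1}2-\binom{s+1}2}\cB_{N-s,e-s}$ encodes the elements of $\cD_{s,N}$ of cardinality $e-s$. Thus
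\begin{equation}\label{eq:twosteps}
\cA_t(N)\cong\bigsqcup_{s\leq N}q^{s^2+s}\,\cD_{s,N}\times\cB_{N,s}\times\cA_{t-2}(s)\qquad(t\geq3).
\end{equation}

We now show by induction on $t$ that
\begin{equation}\label{eq:induction}
\cP_N\times\cA_t(N)\cong\cD_{0,N}\times\cC_t(N)\qquad(t\geq1).
\end{equation}
For $t=1$, both sides are empty unless $N=0$. For $t=2$, the set $\cA_2(N)$ has one element and $\cC_2(N)$ encodes the multisets of $N$ even non-negative integers. In the Young diagram of an element of $\cP_N$, we remove one column of each height which occurs an odd number of times, and this gives \eqref{eq:induction}. For $t\geq3$, we use \eqref{eq:twosteps}, \eqref{eq:Z} and the induction hypothesis to get
\[
\cP_N\times\cA_t(N)\cong\bigsqcup_{s\leq N}q^{s^2+s}\,\cD_{s,N}\times\cP_{N-s}\times\cD_{0,s}\times\cC_{t-2}(s),
\]
which is $\cD_{0,N}\times\cC_t(N)$ by \eqref{eq:chains}.

Finally, for objects of weight $n$ take $N=2n$ in \eqref{eq:twosteps}. Then $s\leq n$, and in weights at most $n$ we may identify $\cA_t(N)$, $\cB_{N,s}$ and $\cD_{0,N}$ with $\cA_t$, $\cP_s$ and $\cD$. By \eqref{eq:induction} and \eqref{eq:chains},
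\[
\cA_t\cong\cD\times\bigsqcup_{s\geq0}q^{s^2+s}\cC_{t-2}(s)\cong\cD\times\cK_t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:core}}\label{sec:core}

The map $\Phi$ takes a configuration apart while it traces a path from $(0,1)$. At the point of weight $m$ of the path, it extracts parts of size $m$ from the configuration. Two such parts are merged into the short point $(m,m+1)$, which has weight $2m$ and is put back. An unmerged part becomes a peak of the path or a part of the partition in $\cD$.

\subsection{The case $t=3$}

The strip $\Pi_3$ has exactly one point of each weight, and the short points are those of even weight. No chords cross, and $\cK_3$ has a single element. So $\cS_3$ is the set of partitions into odd parts. For $m=1,2,3,\dots$ in turn, $\Phi$ replaces two parts $m$ by one part $2m$ as long as it can. This is Glaisher's proof of Euler's theorem.

For larger $t$, we must first say what it means to extract a part.

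\subsection{The maps $\omega_v$}

For $v=(a,b)\in\Pi_t$, let $\cG_v$ be the set of configurations whose points are all $\geq v$. The \emph{box} of $v$ is the set of points $(c,d)$ with $a\leq c<b\leq d<a+t$. We view it as a matrix with rows $c$ and columns $d$. A configuration \emph{occupies} a cell of the box if it contains this point, and it occupies a row or column if it occupies one of its cells.

A point $\geq v$ lies in the first row of the box if and only if its first coordinate is $a$. It lies in the first column if and only if its second coordinate is $b$.

\begin{Proposition}\label{prop:omega}
There is an explicit injection $\omega_v:\cG_v\to\cG_v$ with the following properties.
\begin{enumerate}
\item Its image is the set of elements of $\cG_v$ which occupy both the first row and the first column.
\item It increases the number of points by $1$ and the weight by $a+b-1$.
\item It does not change the multiplicity of the short point $(j,j+1)$ for any $j\geq b$.
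\end{enumerate}
\end{Proposition}

\begin{proof}
Let $x\in\cG_v$. The \emph{stack} of a cell $p$ consists of the elements of $x$ with the same chord as $p$. They have the form $\rho^h(p)$ with $h\geq0$, and we call $h$ their height. To \emph{raise} or \emph{lower} a stack is to apply $\rho$ or $\rho^{-1}$ to all its elements. Lowering stays in $\cG_v$ exactly when $p$ is unoccupied, and $p$ is unoccupied after raising.

The chords of two cells $(c,d)$ and $(c',d')$ cross if and only if $(c-c')(d-d')>0$. Define the \emph{energy} of $x$ as the sum of the heights of all elements of stacks, plus the number of crossing pairs among these elements. We use two operations.

\smallskip
\emph{The slide from column $d$}, for $d>b$, applies when column $d$ is occupied. Let $c$ be maximal such that $(c,d)$ is occupied. Replace one copy of $(c,d)$ by $(c,d-1)$, lower the stacks of the cells $(c',d)$ with $c'>c$, and raise the stacks of the cells $(c',d-1)$ with $c'<c$.

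The moved point gains one crossing with each lowered element and loses one with each raised element, so the energy is unchanged. Afterwards, $c$ is minimal such that $(c,d-1)$ is occupied. Conversely, from any configuration occupying column $d-1$, we can take this minimal $c$ and undo the three changes. So the slide is a bijection from the configurations occupying column $d$ to those occupying column $d-1$. It changes only the stacks of these two columns.

\smallskip
\emph{The insertion in column $d$}, for $d\geq b$, applies when no column to the right of $d$ is occupied. Add the point $(a,d)$, and lower the stacks of the cells $(c',d')$ with $c'>a$ and $d'>d$.

These are the stacks crossed by the new point, so the energy is unchanged. The insertion is a bijection onto the configurations in which $(a,d)$ is the last occupied cell of the first row. If $d>b$, it does not change the first column.

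\smallskip
We now define $\omega_v(x)$. Let $d$ be the last column occupied by $x$, or $d=b$ if there is none. Apply the slides from columns $d,d-1,\dots,b+1$ in this order, and then the insertion in column $d$.

The configurations with $d=b$ are sent bijectively to those in which $(a,b)$ is the last occupied cell of the first row. For fixed $d>b$, the slides give bijectively all configurations which occupy the first column and no column to the right of $d$. The insertion then gives all those which occupy the first column and in which $(a,d)$ is the last occupied cell of the first row. So $\omega_v$ is injective and (1) holds.

To prove (2), note that the chord of an element outside the stacks has both ends in $\{a,\dots,b-1\}$ or both ends in $\{b,\dots,a+t-1\}$, modulo $t$. In the first case, whether it crosses the chord of a cell $(c,d)$ depends only on $c$, and it does not if $c=a$. In the second case this depends only on $d$, and it does not if $d=b$. The map $\omega_v$ fixes these elements and the energy. It adds one element to the stacks of row $a$ and one to those of column $b$, and keeps the total for every other row and column. So the weight increases by $a+b-1$.

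For (3), a short point $(j,j+1)$ with $j\geq b$ is not a cell of the box, so it could only be created or destroyed by raising or lowering a stack. Every stack which we raise or lower lies on a chord crossing another chord. The chord of a short point is a side of the polygon, and crosses nothing.
\end{proof}

\subsection{One step of the bijection}

Let $\gamma$ be a path from $(0,1)$ with $m\geq1$ steps, ending at $v=(a,b)$, so that $m=a+b-1$. Let $|\gamma|$ be the sum of the weights of its peaks. We call $\gamma$ \emph{pending} if its last step is a right step and $b-a\geq3$, that is, if a further down step would make $v$ a peak. Define three sets:
\begin{itemize}
\item $U_\gamma$ is the set of $x\in\cG_v$ containing no point $(j,j+1)$ with $j>m$;
\item $Y_\gamma$ is the set of $x\in U_\gamma$ occupying the first row if $\gamma$ is pending, and $Y_\gamma=U_\gamma$ otherwise;
\item $Y'_\gamma$ is the set of $x\in Y_\gamma$ which do not contain $(m,m+1)$.
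\end{itemize}

Write $\omega=\omega_v$, and let $\sigma$ be the operation of adding one point $(m,m+1)$. Since $a\geq0$ and $b\geq1$, we have
\begin{equation}\label{eq:causal}
(m,m+1)\geq v.
\end{equation}
In particular $j>m$ implies $j\geq b$. So Proposition~\ref{prop:omega} shows that $\omega$ maps $U_\gamma$ onto the set of elements of $U_\gamma$ occupying both the first row and the first column. Thus $\omega$ and $\sigma$ are injections of $Y_\gamma$ into itself. Put $Z_\gamma:=Y_\gamma\setminus\omega Y_\gamma$.

\begin{Lemma}[Merging]\label{lem:merge}
We have $Y'_\gamma\cong\{0,m\}\times Z_\gamma$.
\end{Lemma}

\begin{proof}
If $\gamma$ is pending then $m>a$, so $(m,m+1)$ is not in the first row. In all cases, removing this point from an element of $Y_\gamma$ therefore gives an element of $Y_\gamma$. Hence $Y'_\gamma=Y_\gamma\setminus\sigma Y_\gamma$.

The map $\sigma\omega^{-2}$ is a bijection from $\omega^2Y_\gamma$ to $\sigma Y_\gamma$. It preserves the weight, because $(m,m+1)$ has weight $2m$ and its chord crosses nothing. It decreases the number of points by $1$, and an element of $Y_\gamma$ of weight $n$ has at most $n$ points. So it cuts $Y_\gamma$ into finite chains, each beginning in $Y'_\gamma$ and ending in $Y_\gamma\setminus\omega^2Y_\gamma$. Applying it as long as possible is thus a bijection between these two sets. Finally $Y_\gamma\setminus\omega^2Y_\gamma=Z_\gamma\sqcup\omega Z_\gamma$.
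\end{proof}

\begin{Lemma}[Moving]\label{lem:move}
We have $q^{|\gamma|}Z_\gamma\cong\bigsqcup_\delta q^{|\delta|}Y'_\delta$, where $\delta$ runs over the paths obtained from $\gamma$ by adding one step.
\end{Lemma}

\begin{proof}
Suppose first that $b-a=1$. Then $\gamma$ is not pending and the box has one row, so $Z_\gamma$ is the set of elements of $U_\gamma$ which do not occupy the first column. The only extension $\delta$ is by a right step. It is not pending, and $Y'_\delta=Z_\gamma$.

Now suppose that $b-a\geq2$. We have
\[
U_\gamma=U_1\sqcup U_2\sqcup\omega U_\gamma,
\]
where the elements of $U_1$ do not occupy the first row, and those of $U_2$ occupy the first row but not the first column. Let $\delta_1$ and $\delta_2$ be the extensions of $\gamma$ by a down step and by a right step. The path $\delta_1$ is not pending, and $Y'_{\delta_1}=U_1$. The path $\delta_2$ is pending, and $Y'_{\delta_2}=U_2$. If $b-a=t-1$ then $\delta_2$ does not exist, but in that case the box has one column and $U_2$ is empty.

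If $\gamma$ is not pending, then $Z_\gamma=U_1\sqcup U_2$ and neither extension has a new peak. If $\gamma$ is pending, then $Y_\gamma=U_2\sqcup\omega U_\gamma$ and $U_\gamma=U_1\sqcup Y_\gamma$, so that
\[
Z_\gamma=\omega U_1\sqcup U_2.
\]
We apply $\omega^{-1}$ on the first part. This lowers the weight by $m$, which is the weight of the new peak $v$ of $\delta_1$.
\end{proof}

\subsection{The map $\Phi:\cS_t\to\cD\times\cK_t$ and its inverse}

The only path with one step goes from $(0,1)$ to $(0,2)$, and for this path $Y'_\gamma=\cS_t$. Start with this path and with $x\in\cS_t$ of weight $n$. For $m=1,\dots,n$, do the following.
\begin{enumerate}
\item While $x\in\omega^2Y_\gamma$, replace $x$ by $\sigma\omega^{-2}x$.
\item If $x\in\omega Y_\gamma$, replace $x$ by $\omega^{-1}x$ and record the part $m$.
\item Extend $\gamma$ and update $x$ as in Lemma~\ref{lem:move}.
\end{enumerate}
The image under $\Phi$ is the pair formed by the set of recorded parts and the sequence of peaks of the final path.

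By Lemmas~\ref{lem:merge} and~\ref{lem:move}, these $n$ rounds give a weight-preserving bijection
\[
\cS_t\cong\cD_{0,n}\times\bigsqcup_{\gamma\text{ with $n+1$ steps}}q^{|\gamma|}Y'_\gamma.
\]
On the right, all points of an element of $Y'_\gamma$ have weight at least $n+1$. In total weight $n$ the configuration is therefore empty, and the empty configuration lies in $Y'_\gamma$ if and only if $\gamma$ is not pending. By Lemma~\ref{lem:paths}, the paths which are not pending are exactly the initial segments of the infinite paths whose peaks all have weight at most $n$, and they are determined by their peaks. So in weight $n$ the right side is $\cD\times\cK_t$. This proves Theorem~\ref{th:core}.

\medskip

Explicitly, the inverse map starts from the empty configuration and the path with the given peaks. For $m=n,\dots,1$, it goes back to the point $v$ of weight $m$ of this path. It applies $\omega_v$ once if $v$ is a peak, and once more if $m$ is a part of the partition in $\cD$. Then, while the configuration contains $(m,m+1)$, it removes one copy of this point and applies $\omega_v$ twice.

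\begin{ex}
Let $t=5$ and $x=\{(0,2),(0,2),(0,3),(0,4)\}$, of weight $7$.
\begin{itemize}
\item At $v=(0,2)$, we have $x=\omega^2\{(0,3),(0,4)\}$. Merging gives $\{(0,3),(0,4),(1,2)\}$, which equals $\omega\{(0,4),(1,3)\}$. We record the part $1$ and go right.
\item At $v=(0,3)$, the path is pending and $\{(0,4),(1,3)\}=\omega\{(1,4)\}$ lies in $\omega U_1$. So $v$ is a peak, and we go down with $\{(1,4)\}$.
\item At $v=(1,3)$, the configuration lies in $U_2$, and we go right.
\item At $v=(1,4)$, the path is pending and $\{(1,4)\}=\omega\,\emptyset$. So $v$ is a peak.
\end{itemize}
Hence $\Phi(x)$ consists of the partition $(1)$ and the peaks $(0,3),(1,4)$, of total weight $1+2+4=7$.
\end{ex}

\begin{Remark}
For the residues $\pm i$, paths would start at $(0,i)$ and the point $(c,d)$ would have weight $c+d-i$. When $i>1$, there need not be a short point $\geq v$ whose weight is twice that of $v$. So \eqref{eq:causal} is the reason for our restriction to $i=1$.
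\end{Remark}

\section{Proof of Theorem~\ref{th:main} and Corollaries~\ref{coro:crystal} and~\ref{coro:GB}}\label{sec:cor}

\subsection{Proof of Theorem~\ref{th:main}}

Proposition~\ref{prop:sum}, Theorem~\ref{th:core} and Proposition~\ref{prop:product} give
\[
\cA_t\cong\cD\times\cK_t\cong\cS_t\cong\cO_t.
\]
It remains to bound the running time in weight $n$. Proposition~\ref{prop:sum} makes $O(t)$ uses of \eqref{eq:chains}, \eqref{eq:Z} and \eqref{eq:twosteps}, on objects of size $O(n)$. The map $\Phi$ has $n$ rounds, each with at most $n$ merges. Each use of $\omega_v$ or its inverse consists of at most $t$ operations on at most $n$ points. Proposition~\ref{prop:product} makes $O(t^2n)$ uses of Lemma~\ref{lem:X}~(1), each with at most $n$ moves, followed by $O(n)$ uses of \eqref{eq:split} and by Glaisher's map. The inverse maps perform the same steps in reverse. All these bounds are polynomial in $n+t$.

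\subsection{Proof of Corollary~\ref{coro:crystal}}

The principal degree of an element of $B(\ell\Lambda_0)$ is the number of Kashiwara operators needed to reach it from the highest weight element. We use two known realizations of this crystal.

Nakashima~\cite{Na} realizes $B(\ell\Lambda_0+\ell'\Lambda_1)$ as the set of finitely supported sequences $(x_j)_{j\geq1}$ of non-negative integers such that
\[
x_1\leq\ell,\qquad jx_j\geq(j-1)x_{j+1},\qquad \ell'+(j+1)x_j\geq jx_{j+1}\qquad(j\geq1),
\]
with principal degree $\sum_jx_j$. For $\ell'=0$, the third inequality implies the second, and this set is $\cA_{\ell+2}$. Dousse, Hardiman and Konan~\cite{DHK} identify $\cH_\ell$ with the realization of the same crystal by paths in a perfect crystal, the weight of a grounded partition being the principal degree.

The Kashiwara operators are explicit in both realizations. To pass from one to the other, raise an element to the highest weight element, and apply the corresponding lowering operators in reverse order on the other side. This gives $\cH_\ell\cong B(\ell\Lambda_0)\cong\cA_{\ell+2}$, and Theorem~\ref{th:main} completes the proof.

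\subsection{Proof of Corollary~\ref{coro:GB}}

Let $t\in\{2r,2r+1\}$. Iterating \eqref{eq:chains} gives
\[
\cK_t\cong\bigsqcup_{s_1\geq\cdots\geq s_{r-1}\geq0}q^{\sum_j(s_j^2+s_j)}\,\cP_{s_1-s_2}\times\cdots\times\cP_{s_{r-2}-s_{r-1}}\times\cC_{t-2r+2}(s_{r-1}).
\]
The last factor encodes the multisets of $s_{r-1}$ non-negative integers, which must all be even when $t=2r$. These are the objects counted by the Andrews--Gordon and Bressoud multisums for the first residue. By~\cite[Corollaries~4.2 and~4.4]{DJK}, particle motion is a weight-preserving bijection from this set to $\cR_t$. Hence $\cK_t\cong\cR_t$. By Proposition~\ref{prop:sum} and Theorem~\ref{th:main},
\[
\cD\times\cR_t\cong\cA_t\cong\cD\times\cE_t.
\]
Dividing the generating functions by $(-q;q)_\infty$ gives Theorem~\ref{th:GB}.

\end{document}
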